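\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hati}{\hat{\imath}}

\title{Toroidal Schnyder Woods with Three Connected Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Schnyder wood of a toroidal triangulation orients the edges and colors them with three colors
such that every vertex has one outgoing edge per color and the edges around it follow a fixed cyclic pattern.
It is \emph{crossing} if monochromatic cycles of different colors always intersect.
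Gon\c{c}alves and L\'ev\^eque asked whether every simple toroidal triangulation has a crossing Schnyder wood
in which each color induces a connected subgraph.
So far this was known for two of the three colors.
We prove it for all three.
More generally, if non-contractible loops and non-homotopic parallel edges are allowed,
then such a Schnyder wood exists if and only if at most one vertex has a loop.
It can be constructed in cubic time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Schnyder wood} of a plane triangulation is an orientation and 3-coloring of its inner edges
in which every inner vertex has one outgoing edge of each color and obeys a rule on the cyclic order of its edges.
The three colors then form three trees.
These trees are the basis of Schnyder's theorems on order dimension~\cite{Sch89} and on grid drawings~\cite{Sch90},
and Schnyder woods also give optimal encodings of triangulations~\cite{PS06}.

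A triangulation of the torus with $n$ vertices has exactly $3n$ edges, so here one can impose Schnyder's rule at \emph{every} vertex.
Gon\c{c}alves and L\'ev\^eque~\cite{GL14} introduced these toroidal Schnyder woods.
Each color now has $n$ edges, and each connected component of a color contains exactly one directed cycle.
The wood is \emph{crossing} if any two such cycles of different colors intersect.
(In~\cite{GL14} this global condition is part of the definition.)
Every toroidal triangulation has a crossing Schnyder wood,
and this has led to periodic straight-line drawings~\cite{GL14} and to optimal encodings~\cite{DGL17}.

Unlike in the plane, the local rule does not force a color to be connected.
For example, if we color the $k\times k$ triangular grid on the torus by its three directions,
then every color consists of $k$ disjoint cycles.
The closest toroidal counterpart of three trees would be a \emph{connected} Schnyder wood,
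by which we mean one in which each color induces a connected subgraph.
Gon\c{c}alves and L\'ev\^eque~\cite{GL14} gave a toroidal graph for which no crossing wood is connected, and they asked:
\begin{quote}
\emph{Does every simple toroidal triangulation have a connected crossing Schnyder wood?}
\end{quote}
The best previous result is due to Castelli Aleardi, Fusy, Ko, and Puscasu~\cite{CFKP25}.
For every simple toroidal triangulation, they compute in linear time a crossing wood in which at least two of the three colors are connected.

\paragraph{Contribution.}
We answer the question affirmatively.
In fact, we determine exactly which toroidal triangulations, simple or not, have a connected crossing Schnyder wood:
the only obstruction is a pair of loops at two different vertices (Theorem~\ref{thm:main}).
The proof gives an algorithm that starts from an arbitrary crossing wood and reverses $\Oh(n^2)$ contractible directed cycles.

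Our approach shares the theme of extremal cycles with the work of Biedl, Kindermann, and Klawitter~\cite{BKK25} on toroidal rectangular duals.
They use a local rule to show that certain directed cycles can be crossed in one direction only.
Two \emph{extremal} cycles, the left-first and the right-first one, then control the homotopy classes of all others,
and a cycle in a desired class can be spliced together from pieces of given ones.
In a Schnyder wood there is no leftmost or rightmost edge to choose, since each vertex has only one outgoing edge per color.
We instead make cycles extremal by changing the wood.
First we push monochromatic cycles to their right for as long as a fixed face is not swept.
This either solves the problem or leaves a single extremal cycle $K$ whose homotopy class is, up to sign, shared by the cycles of a second color.
In the latter case, extremality forces all cycles of the third color through one vertex of~$K$.
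We then push the cycles of the second color the opposite way, until a piece of the last one is spliced into a cycle that crosses~$K$.

Section~\ref{sec:push} describes a single push, and Section~\ref{sec:connected} combines pushes into the main result.

\paragraph{Related Results.}
It was already observed in~\cite{GL14} that monochromatic cycles of a Schnyder wood cross in one direction only.
The operation behind our pushes is also known:
reversals of directed cycles generate the distributive lattice of Schnyder woods of a plane triangulation~\cite{Oss94,Bre00,Fel04}.
Counting how often each face has been enclosed by a reversed cycle is a standard tool for such lattices~\cite{Pro93,Fel04}.
Gon\c{c}alves, Knauer, and L\'ev\^eque~\cite{GKL19} extended the lattice structure to orientable surfaces
and introduced the half-crossing woods that we use as intermediate states; see also~\cite{Lev17}.
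What is new here is a choice of reversals that keeps control over the monochromatic cycles.
Regular edge labelings, the structure studied in~\cite{BKK25}, were first considered on the torus by Bonichon and L\'ev\^eque~\cite{BL19}.

\section{Preliminaries}
\label{sec:prelim}

We first collect the facts about curves on the torus that we need; see Stillwell~\cite{Sti80}.
Then we define Schnyder woods and derive some standard consequences of their local rule.

\subsection{Curves on the Torus}

We view the torus as $\bT=\mathbb{R}^2/\bZ^2$, with the plane as its universal cover.
A \emph{curve} is a simple closed directed curve on $\bT$.
It has a homotopy class in $\bZ^2$, which is non-zero if and only if the curve is non-contractible.

\paragraph{Crossings.}
The \emph{algebraic crossing number} $\hati(C,C')$ of two curves counts the crossings of $C$ over $C'$ from left to right,
minus those from right to left.
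It depends only on the two homotopy classes.
For non-contractible curves we have $\hati(C,C')=0$ if and only if their classes agree up to sign.
In particular, the classes of disjoint non-contractible curves agree up to sign.

\paragraph{Annuli.}
Two or more pairwise disjoint non-contractible curves cut $\bT$ into annuli, each bounded by two different curves.
The closure $S$ of such an annulus lifts to pairwise disjoint closed infinite strips in the plane.
Each of these strips is bounded by one lift of each boundary curve of $S$, and the translations in $\bZ^2$ permute the strips.

\subsection{Toroidal Triangulations and Schnyder Woods}

A \emph{toroidal triangulation} $G$ is a graph embedded on $\bT$ such that every face is an open disk bounded by a closed walk of length three,
and such that the lift $\tilde G$ of $G$ to the plane is a simple graph.
Thus $G$ may have loops and parallel edges, but no contractible cycle of length one or two.
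If $G$ has $n$ vertices, then it has $3n$ edges and $2n$ faces.

\paragraph{Schnyder Woods.}
Orient the edges of $G$ and color them with $0,1,2$, where colors are always taken modulo~3.
Give each end of an edge of color $i$ a \emph{label} modulo~6:
the label is $2i$ at the tail and $2i+3$ at the head.
The orientation and coloring is a \emph{Schnyder wood} (or just \emph{wood}) if the labels around each vertex, in counterclockwise order, read
\begin{equation}\label{eq:rule}
0,\ 1^*,\ 2,\ 3^*,\ 4,\ 5^*,
\end{equation}
where a star stands for any number of repetitions, possibly none.
This is Schnyder's usual rule:
the outgoing edges have colors $0,1,2$ in counterclockwise order,
and the incoming edges of color $i$ lie between the outgoing edges of colors $i+1$ and $i-1$.
A wood of $G$ lifts to $\tilde G$.

An \emph{$i$-edge} is an edge of color $i$, and an \emph{$i$-cycle} is a directed cycle of $i$-edges.
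A loop counts as a cycle.
The \emph{$i$-walk from} a vertex is obtained by following outgoing $i$-edges forever; in $G$ it eventually runs along an $i$-cycle.
Two different $i$-cycles are vertex-disjoint, and the $i$-edges form a connected subgraph if and only if there is exactly one $i$-cycle.
We call a wood \emph{connected} if this holds for all three colors.

A wood remains a wood if we rename the colors cyclically.
It also remains a wood if we reflect the torus and exchange colors 1 and~2; we call the result the \emph{mirror image}.

\begin{observation}[Side rule]\label{obs:side}
Suppose that a walk of color $i$ passes through a vertex $y$.
At $y$, the $(i{+}1)$-edges enter from the right of the walk and leave to its left,
while the $(i{-}1)$-edges enter from its left and leave to its right.
\end{observation}
\begin{proof}
The right side is the counterclockwise angle from the entering edge, of label $2i+3$, to the leaving edge, of label $2i+6$.
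So labels $2i+4$ and $2i+5$ occur on the right, and labels $2i+1$ and $2i+2$ on the left.
\end{proof}

\begin{observation}\label{obs:count}
Let $\Delta$ be a closed disk bounded by a cycle of $\tilde G$ with $k$ vertices.
Exactly $k-3$ of the edges inside $\Delta$ have their tail on the boundary.
In particular, $\tilde G$ has no monochromatic directed cycle, and all monochromatic cycles of $G$ are non-contractible.
\end{observation}
\begin{proof}
If $\Delta$ has $m$ interior vertices, then by Euler's formula $3m+k-3$ edges lie inside it.
Exactly $3m$ of them have an interior vertex as tail.
If the boundary were a monochromatic directed cycle, then by the side rule each of its $k$ vertices would be the tail of an edge inside~$\Delta$.
\end{proof}

\paragraph{Crossing and Half-Crossing Woods.}
Two cycles or walks \emph{meet} if they share a vertex.
A wood is \emph{crossing} if for every two different colors $i,j$ some $i$-cycle meets some $j$-cycle.
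It is \emph{half-crossing} if this holds for at least one pair of different colors.

\begin{observation}\label{obs:meet}
Let $i\neq j$. If some $i$-cycle meets some $j$-cycle, then every $i$-cycle meets every $j$-cycle.
In a half-crossing wood, this happens for at least two of the three pairs of colors.
\end{observation}
\begin{proof}
By the side rule, an $i$-cycle and a $j$-cycle cross at each common vertex, and always in the same direction.
So they meet if and only if their algebraic crossing number is non-zero, that is, if their classes do not agree up to sign.
Cycles of the same color are disjoint, so their classes do agree up to sign.
This gives the first claim.
If the classes of two colors differ even up to sign, then the class of the third color cannot agree with both.
\end{proof}

Apart from the basic topology above, the only result that we use without proof is the following.

\begin{theorem}[Gon\c{c}alves and L\'ev\^eque~\cite{GL14}; see also~\cite{Lev17}]\label{thm:GL}
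Every toroidal triangulation has a crossing Schnyder wood, and one can be computed in linear time.
\end{theorem}

\section{Pushing a Monochromatic Cycle}
\label{sec:push}

In this section we show how to move a monochromatic cycle to its right such that the wood stays half-crossing.
We first locate a suitable disk next to the cycle and then reverse its boundary.

\subsection{Strips, Gates, and Sectors}

Let $W$ be a wood of $G$ and let $L$ be an $i$-cycle.
The \emph{family} of $L$ consists of $L$ and all monochromatic cycles that are disjoint from~$L$.
We call $L$ \emph{pushable} if
\begin{enumerate}[(i)]
\item $L$ is not a loop,
\item the $(i{+}1)$-cycles meet $L$, and
\item the family of $L$ has at least two members.
\end{enumerate}
In this case the family consists of all $i$-cycles and, if they do not meet $L$, all $(i{-}1)$-cycles.
By Observation~\ref{obs:meet} its members are pairwise disjoint, so they cut $\bT$ into annuli.
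The \emph{strip} of $L$ is the closed annulus $S$ on the right of~$L$.
The other boundary cycle $L'\neq L$ of $S$ is the \emph{far side} of~$L$.

For the rest of Section~\ref{sec:push} we fix a pushable cycle $L$ with strip $S$ and far side $L'$, and we assume that $L$ has color~2.
Everything carries over to the other colors by cyclic renaming.

\begin{lemma}\label{lem:strip}
The strip $S$ has the following properties.
\begin{enumerate}[(1)]
\item The $0$-edges enter $L'$ from outside $S$ and leave $L'$ into $S$.
In particular, $S$ is not on the right of any $2$-cycle other than~$L$.
\item The $0$-walk from a vertex of $S\setminus L$ reaches $L$.
Until then it stays in $S$, and it does not visit $L'$ except possibly at its start.
\item The $0$-walk from a vertex on $L$ or outside $S$ visits $S$ after its start, and the first such visit is at a vertex of~$L'$.
\end{enumerate}
\end{lemma}
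\begin{proof}
By the side rule, $0$-edges enter $L$ from $S$ and leave $L$ towards the outside of~$S$.
A $0$-cycle meets $L$, so it has edges both in $S$ and outside~$S$.
Hence it passes from the outside into $S$ somewhere, and this can only happen on~$L'$.
The color of $L'$ is not $0$, so by the side rule the $0$-edges behave in this way at every vertex of~$L'$.
On the right of a $2$-cycle they would enter rather than leave.
This shows~(1).

Every $0$-walk eventually runs along a $0$-cycle and thus visits $L$ infinitely often.
Now (2) and (3) follow, since $0$-walks can enter $S$ only through $L'$ and can leave it only through~$L$.
\end{proof}

A vertex $v$ of $L$ is a \emph{gate} if it is the first vertex on $L$ of the $0$-walk from some vertex of~$L'$.
By Lemma~\ref{lem:strip}(2), $L$ has at least one gate.
We will see that next to each gate there is a disk of the following shape; see Figure~\ref{fig:flip}.

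\begin{observation}\label{obs:inside}
Let $\Delta$ be a closed disk in the plane that is bounded, in clockwise order, by a $2$-edge $(v,u)$, a $1$-edge $(u,p)$,
and a directed path $P$ of $0$-edges from $p$ to $v$ in~$\tilde G$.
\begin{enumerate}[(1)]
\item At $u$, $p$, and $v$, all edges inside $\Delta$ are incoming and have colors $2$, $1$, and $0$, respectively.
At an inner vertex of $P$, the edges inside $\Delta$ are one outgoing $2$-edge and any number of incoming $0$- and $1$-edges.
\item The $0$-walk from any vertex of $\Delta$ other than $u,v$ stays in $\Delta$ and avoids $u$ until it reaches~$v$.
\item The $1$-walk from an interior vertex of $\Delta$ first reaches the boundary at $p$ or at an inner vertex of~$P$.
\item The $2$-walk from an interior vertex of $\Delta$ or from an inner vertex of $P$ reaches $u$,
and all vertices in between are interior vertices of~$\Delta$.
\end{enumerate}
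\end{observation}
\begin{proof}
At a boundary vertex, $\Delta$ occupies the counterclockwise angle from the incoming to the outgoing boundary edge.
The labels of these two edges are $(1,2)$ at $u$, $(5,0)$ at $p$, $(3,4)$ at $v$, and $(3,0)$ at an inner vertex of~$P$.
So (1) follows from~\eqref{eq:rule}.
By Observation~\ref{obs:count}, a monochromatic walk cannot stay in the interior forever.
Claim (1) tells us where it can reach the boundary, which gives (2)--(4).
\end{proof}

\begin{lemma}\label{lem:sector}
Let $v$ be a gate of $L$, let $(v,u)$ be the edge of $L$ leaving $v$, and let $(u,p)$ be the $1$-edge leaving~$u$.
Then the $0$-walk from $p$ first meets $L$ at $v$; let $P$ be its part from $p$ to~$v$.
The edges $(v,u)$ and $(u,p)$ together with $P$ form the clockwise boundary of a closed disk $R(v)\subseteq S$.
This disk intersects $L$ only in the edge $(v,u)$, and it intersects $L'$ at most in~$p$.
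The disks of two different gates have no face in common.
\end{lemma}
\begin{proof}
Lift $S$ to a strip $\tilde S$ in the plane with boundaries $\tilde L$ and $\tilde L'$, and keep the names $v,u,p$ for lifts in~$\tilde S$.
Since $v$ is a gate, $\tilde S$ contains a path $Q$ of $0$-edges that starts on $\tilde L'$ and first meets $\tilde L$ at~$v$.
By the side rule, the edge $(u,p)$ lies in $\tilde S$ and $p$ is not on~$\tilde L$.
By Lemma~\ref{lem:strip}(2), the $0$-walk from $p$ stays in $\tilde S$ until it first meets $\tilde L$, say at~$v'$.
Let $P$ be this path.
The edge $(u,p)$, the path $P$, and the part of $\tilde L$ between $u$ and $v'$ form a cycle, say with $k$ vertices.
It bounds a closed disk $\Delta\subseteq\tilde S$.
By the side rule, every boundary vertex other than $u,p,v'$ is the tail of an edge inside~$\Delta$.
We exclude three cases.

\emph{Case 1 -- $v'=u$.}
Then at least $k-2$ edges inside $\Delta$ have their tail on the boundary, contradicting Observation~\ref{obs:count}.

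\emph{Case 2 -- $v'$ comes after $u$ on $\tilde L$.}
The two boundary edges at $v'$ are incoming, with labels $1$ and $3$, and $\Delta$ lies on the right of~$\tilde L$.
So the outgoing $1$-edge of $v'$, which has label~2, lies inside~$\Delta$.
Again we count at least $k-2$ edges, a contradiction.

\emph{Case 3 -- $v'$ comes before $v$ on $\tilde L$.}
Then the last edge of $Q$ lies inside~$\Delta$.
As $Q$ does not start in the interior of $\Delta$, it visits the boundary of $\Delta$ before~$v$.
This visit is not on $\tilde L$, so it is on~$P$.
From there on $Q$ follows $P$ and first meets $\tilde L$ at $v'\neq v$, a contradiction.

Hence $v'=v$, and $\Delta$ is a disk as in Observation~\ref{obs:inside}.
Its interior lies in the interior of~$\tilde S$.
So $\Delta$ intersects $\tilde L$ only in the edge $(v,u)$, and by Lemma~\ref{lem:strip}(2) it intersects $\tilde L'$ at most in~$p$.
Moreover, by Observation~\ref{obs:inside}(2),
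\begin{equation}\label{eq:first}
\text{the $0$-walk from any vertex of $\Delta\setminus\tilde L$ first meets $\tilde L$ at $v$.}
\end{equation}

Next we show that $\Delta$ projects injectively to $\bT$; its image is then the disk~$R(v)$.
Otherwise $\Delta$ intersects a translate $\Delta+t$ with $0\neq t\in\bZ^2$.
Both disks are unions of closed faces, so they share a vertex.
Different lifts of $S$ are disjoint, so $t$ maps $\tilde S$ and $\tilde L$ to themselves.
By~\eqref{eq:first} and $v+t\neq v$, the shared vertex lies on~$\tilde L$.
Thus $\{u,v\}$ intersects $\{u+t,v+t\}$, which means $u=v\pm t$.
But then $L$ is a loop, which is not the case.

Finally, every face of $R(v)$ has a vertex that is not on $L$, and by~\eqref{eq:first} this vertex determines~$v$.
So the disks of different gates share no face.
\end{proof}

We call $R(v)$ a \emph{sector} of~$L$.

\begin{figure}[t]
\centering
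\begin{tikzpicture}[>=stealth,scale=1.1,
  vx/.style={circle,fill,inner sep=1.5pt},
  ed/.style={->,thick},
  lb/.style={font=\footnotesize}]
\begin{scope}
\fill[black!10] (0,0)--(0,2)--(3,1)--(1.5,0.1)--cycle;
\node[vx,label=left:$v$] (v) at (0,0) {};
\node[vx,label=left:$u$] (u) at (0,2) {};
\node[vx,label=right:$p$] (p) at (3,1) {};
\node[vx] (y) at (1.5,0.1) {};
\draw[ed] (0,-0.7)--(v);
\draw[ed] (u)--(0,2.7) node[above]{$L$};
\draw[ed] (v)--node[lb,left]{$2$}(u);
\draw[ed] (u)--node[lb,above]{$1$}(p);
\draw[ed] (p)--node[lb,below]{$0$}(y);
\draw[ed] (y)--node[lb,below]{$0$}(v);
\draw[ed] (y)--node[lb,right]{$2$}(u);
\draw[thick] (4.1,-0.7)--(4.1,2.7) node[above]{$L'$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\fill[black!10] (0,0)--(0,2)--(3,1)--(1.5,0.1)--cycle;
\node[vx,label=left:$v$] (v) at (0,0) {};
\node[vx,label=left:$u$] (u) at (0,2) {};
\node[vx,label=right:$p$] (p) at (3,1) {};
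\node[vx] (y) at (1.5,0.1) {};
\draw[ed] (0,-0.7)--(v);
\draw[ed] (u)--(0,2.7);
\draw[ed] (u)--node[lb,left]{$1$}(v);
\draw[ed] (p)--node[lb,above]{$0$}(u);
\draw[ed] (y)--node[lb,below]{$2$}(p);
\draw[ed] (v)--node[lb,below]{$2$}(y);
\draw[ed] (y)--node[lb,right]{$0$}(u);
\draw[thick] (4.1,-0.7)--(4.1,2.7) node[above]{$L'$};
\end{scope}
\end{tikzpicture}
\caption{A sector (shaded) of the $2$-cycle $L$ before and after the flip. The numbers are colors.}
\label{fig:flip}
\end{figure}

\subsection{Flipping a Sector}

Let $R=R(v)$ be a sector of $L$, with $u$, $p$, and $P$ as in Lemma~\ref{lem:sector}.
To \emph{flip} $R$ means to
\begin{itemize}
\item reverse each boundary edge of $R$ and decrease its color by one, and
\item increase the color of each edge inside $R$ by one, keeping its direction.
\end{itemize}
Let $W'$ be the result.
A monochromatic cycle of $W'$ is \emph{new} if it is not a cycle of the same color in~$W$.
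We write $V(R)$ for the set of all vertices in the closed disk $R$, and we set
\[
X=V(R)\setminus\{u,p\},\qquad Y=V(R)\setminus\{u,v\}.
\]

\begin{lemma}\label{lem:flip}
$W'$ is a Schnyder wood with the following properties.
\begin{enumerate}[(1)]
\item Only the vertices of $Y$ change their outgoing $0$-edge.
In $W'$, the $0$-walk from a vertex of $Y$ reaches $u$, and all vertices in between are interior vertices of~$R$.
\item Only the vertices of $X$ change their outgoing $2$-edge.
In $W'$, the $2$-walk from a vertex of $X$ stays in $X$ until it reaches $p$, and the $2$-walk from $v$ does so along the reverse of~$P$.
In particular, there is at most one new $2$-cycle, and it contains~$p$.
\item Each member of the family of $L$, except $L$ itself, keeps its color and direction.
\item Every $0$-cycle of $W'$ meets $L'$, and so does every new $1$-cycle.
In particular, $W'$ is half-crossing.
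\end{enumerate}
\end{lemma}
\begin{proof}
The flip adds $1$ to both labels of a boundary edge and adds $2$ to both labels of an edge inside~$R$.
So~\eqref{eq:rule} still holds at interior vertices.
At $u$, $p$, or $v$, the labels from the incoming to the outgoing boundary edge are $\alpha,\alpha^*,\alpha+1$ for some odd~$\alpha$.
They become $\alpha+1,(\alpha+2)^*,\alpha+2$.
At an inner vertex of $P$, the labels $3,3^*,4,5^*,0$ become $4,5^*,0,1^*,1$.
In both cases~\eqref{eq:rule} is preserved, so $W'$ is a wood.

The outgoing edges that change are the following.
\begin{itemize}
\item The $1$-edge of $u$ becomes $(u,v)$, and the $0$-edge of $p$ becomes $(p,u)$.
\item The $2$-edges of $v$ and of the inner vertices of $P$ now follow the reverse of~$P$.
\item At an inner vertex of $P$, the former $2$-edge becomes the $0$-edge.
\item At an interior vertex of $R$, the former $2$-, $0$-, and $1$-edges become the $0$-, $1$-, and $2$-edges, respectively.
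\end{itemize}
Thus (1) and (2) follow from Observation~\ref{obs:inside}(4) and~(3).
The only vertex of $R$ that can lie on another member of the family is $p$, and $p$ keeps its outgoing $1$- and $2$-edges.
This shows~(3).

For (4), recall that the $0$-cycles of $W$ meet $L$, and so they meet $L'$ by Lemma~\ref{lem:strip}(3).
A new $0$-cycle contains a vertex of $Y$ and hence contains~$u$.
In $W$, the $0$-walk from $u$ reaches $L'$ without visiting $S\setminus L\supseteq Y$ earlier.
So the same walk exists in $W'$, and the new cycle meets~$L'$.

Now consider a new $1$-cycle.
In $W'$, a $1$-edge whose head is an interior vertex of $R$ was a $0$-edge inside $R$,
so by Observation~\ref{obs:inside}(1) its tail is an interior vertex as well.
The cycle is non-contractible, so it cannot consist of interior vertices only, and therefore it has none.
Hence it consists of $(u,v)$ and a path of $1$-edges of $W$ from $v$ to $u\neq v$.
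By the side rule, this path leaves $L$ into $S$ and can return to $L$ only from outside~$S$.
So it meets~$L'$.
\end{proof}

Flips cannot go on for long if one face is spared.
The argument is the usual one for lattices of orientations~\cite{Pro93,Fel04}.

\begin{lemma}\label{lem:terminate}
Let $f$ be a face of $G$.
Any sequence of flips of sectors (of any colors) that do not contain $f$ has length at most~$4n^2$.
\end{lemma}
\begin{proof}
For a face $\varphi$, let $N(\varphi)$ be the number of sectors that contain $\varphi$ in a given finite initial part of the sequence.
Let $e$ be an edge with incident faces $\varphi$ and~$\varphi'$.
A flip reverses $e$ if and only if its sector contains exactly one of these faces, and this is then the face currently on the right of~$e$.
So such flips alternate between $\varphi$ and $\varphi'$, and $|N(\varphi)-N(\varphi')|\le 1$.
Since $N(f)=0$ and there are $2n$ faces, we get $N(\varphi)<2n$ for all~$\varphi$.
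The number of flips is at most $\sum_\varphi N(\varphi)\le 4n^2$.
\end{proof}

\section{Connected Schnyder Woods}
\label{sec:connected}

We now choose flips that lead to a connected crossing wood.
We first treat triangulations with a loop, which are easier, and then handle loopless triangulations in two phases.

\subsection{Triangulations with a Loop}

A loop is a monochromatic cycle in every wood, and any cycle that meets it must use its only vertex.
This has both a negative and a positive consequence.

\begin{proposition}\label{prop:loop}
Suppose that $G$ has a loop.
Then $G$ has a connected crossing wood if and only if all loops are at the same vertex.
\end{proposition}
\begin{proof}
Loops at two different vertices are disjoint monochromatic cycles.
In a crossing wood they have the same color by Observation~\ref{obs:meet}, and this color is not connected.

Now let all loops be at the vertex $x$, let $\ell$ be one of them, and take a crossing wood (Theorem~\ref{thm:GL}).
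After renaming, $\ell$ has color~2.
Let $f$ be the face on the right of~$\ell$.
We maintain the invariant that $\ell$ is a $2$-cycle with $f$ on its right and that all $0$- and $1$-cycles meet~$\ell$.

Suppose that there is a $2$-cycle $L\neq\ell$.
It avoids $x$, so it is not a loop, and hence it is pushable.
Its family consists of the $2$-cycles, and by Lemma~\ref{lem:strip}(1) its strip does not contain~$f$.
Flip any sector of~$L$.
By Lemma~\ref{lem:flip}(3), both $\ell$ and the far side $L'$ remain $2$-cycles with the same direction.
The former $1$-cycles meet $L'$, so by Lemma~\ref{lem:flip}(4) all $0$- and $1$-cycles of the resulting wood meet~$L'$.
By Observation~\ref{obs:meet} they all meet $\ell$, and the invariant holds again.

By Lemma~\ref{lem:terminate} this process stops, and then $\ell$ is the only $2$-cycle.
All $0$- and $1$-cycles contain $x$.
So there is only one of each, and the three cycles meet at~$x$.
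\end{proof}

\subsection{From Half-Crossing Wood to Funneled Wood}

From now on $G$ has no loops.
A flip may now turn a crossing wood into one that is only half-crossing.
We allow this to happen, because the woods in which the process gets stuck have a useful property.

We call a half-crossing wood \emph{funneled} if
\begin{enumerate}[(F1)]
\item it has exactly one $1$-cycle $K$,
\item no $2$-cycle meets $K$, and
\item there is a vertex $g$ on $K$ such that the $0$-walk from any vertex of any $2$-cycle first meets $K$ at~$g$.
\end{enumerate}
By Observation~\ref{obs:meet}, the $0$-cycles of a funneled wood meet $K$ and all $2$-cycles.

\begin{proposition}\label{prop:phase1}
Let $G$ be loopless.
With at most $4n^2$ flips, any half-crossing wood of $G$ can be turned into a wood that is either connected and crossing,
or funneled after renaming the colors cyclically and taking the mirror image.
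\end{proposition}
\begin{proof}
Fix a face~$f$.
As long as some pushable cycle has a sector that does not contain $f$, flip such a sector.
The wood stays half-crossing by Lemma~\ref{lem:flip}(4), and the process stops after at most $4n^2$ flips by Lemma~\ref{lem:terminate}.

In the final wood, every sector contains~$f$.
Each pushable cycle has a sector, and by Lemma~\ref{lem:strip}(1) two pushable cycles of the same color have interior-disjoint strips.
So each color has at most one pushable cycle.
By Lemma~\ref{lem:sector}, such a cycle has exactly one gate.

\emph{Case 1 -- the wood is crossing.}
If some color had two cycles, then both would be pushable.
Hence the wood is connected.

\emph{Case 2 -- the wood is not crossing.}
By Observation~\ref{obs:meet} we can rename the colors cyclically such that the $1$-cycles and the $2$-cycles do not meet,
while the $0$-cycles meet both.
The family of a $2$-cycle then contains the $1$-cycles, so every $2$-cycle is pushable.
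Therefore there is exactly one $2$-cycle $K$, and it has exactly one gate~$g$.

Let $z$ be a vertex of a $1$-cycle.
It lies on the far side of $K$ or outside the strip of~$K$.
By Lemma~\ref{lem:strip}(3), the $0$-walk from $z$ visits the far side before it meets~$K$.
So it first meets $K$ at a gate, that is, at~$g$.
Thus (F1)--(F3) hold with colors 1 and 2 exchanged, and the mirror image is funneled.
\end{proof}

\subsection{From Funneled Wood to Connected Crossing Wood}

In a funneled wood all $0$-cycles pass through $g$, so colors 0 and 1 are already connected.
We now push the $2$-cycles towards $K$.
(Before taking the mirror image, this is a push to the left.)
We always flip the sector at the vertex where the $0$-cycle arrives.
This choice ensures that a $2$-cycle still meets the $0$-cycle when it finally breaks through~$K$.

\begin{proposition}\label{prop:phase2}
Let $G$ be loopless.
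With at most $4n^2$ flips, any funneled wood of $G$ can be turned into a connected crossing wood.
\end{proposition}
\begin{proof}
Let $W$ be funneled, with $K$ and $g$ as in the definition, and let $f$ be the face on the left of some edge of~$K$.
We describe a flip that spares $f$ and leaves $K$ unchanged, and whose result is either funneled or connected and crossing.
The claim then follows from Lemma~\ref{lem:terminate}.

\medskip\noindent\emph{Choosing the flip.}
The cycle $K$ and the $2$-cycles cut $\bT$ into annuli.
Let $S$ be the closed annulus on the right of $K$; it does not contain~$f$.
Its other boundary is a $2$-cycle~$L$.
By the side rule, $0$-edges leave $K$ into $S$ and enter $K$ from outside~$S$.
So a $0$-cycle enters $S$ at $K$ and must leave it through~$L$.
By the side rule again, $S$ is on the right of~$L$.
Hence $L$ is pushable, with strip $S$ and far side~$K$.

Let $v$ be the first vertex on $L$ of the $0$-walk from~$g$.
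This is a gate.
Flip $R=R(v)$ to obtain $W'$, and let $u,p,P,X,Y$ be as in Section~\ref{sec:push}.

\medskip\noindent\emph{Colors 0 and 1 stay connected.}
By Lemma~\ref{lem:flip}(3), $K$ is a $1$-cycle of~$W'$.
A new $1$-cycle would meet $K$ by Lemma~\ref{lem:flip}(4), which is impossible for two cycles of the same color.
So $K$ is the only $1$-cycle of~$W'$.
Next we claim:
\begin{quote}
$(*)$ If $z$ lies in $S$ or on a $2$-cycle of $W$, then the first vertex of $K$ after $z$ on the $0$-walk from $z$ in $W'$ is~$g$.
\end{quote}
Suppose first that $z$ is on a $2$-cycle of $W$, so $z$ is on $L$ or outside~$S$.
By (F3) and Lemma~\ref{lem:strip}(3), the $0$-walk from $z$ in $W$ first meets $K$ at $g$ and avoids $Y\subseteq S\setminus L$ before that.
By Lemma~\ref{lem:flip}(1), this part of the walk is the same in~$W'$.
Now let $z\in S\setminus L$.
By Lemma~\ref{lem:strip}(2), the $0$-walk from $z$ in $W$ reaches $L$ without visiting $K$ after its start.
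The walk in $W'$ agrees with it unless it reaches a vertex of $Y$, and from there it continues through the interior of $R$ to $u\in L$.
So in $W'$, too, the walk reaches $L$ without visiting $K$ after its start, and we are back in the first case.
This proves~$(*)$.

By Lemma~\ref{lem:flip}(4), every $0$-cycle of $W'$ meets $K\subseteq S$, and by $(*)$ it contains~$g$.
Thus $W'$ has exactly one $0$-cycle~$C$.
It remains to consider color~2.

\medskip\noindent\emph{Case 1 -- no $2$-cycle of $W'$ meets $K$.}
Then $W'$ is half-crossing and satisfies (F1) and (F2).
In $W'$, the outgoing $2$-edge of every vertex of $S\setminus K$ lies in~$S$.
A new $2$-cycle contains $p\in S$ and avoids $K$, so it lies in~$S$.
Hence $(*)$ applies to all vertices of all $2$-cycles of $W'$, and (F3) holds.
So $W'$ is funneled.

\medskip\noindent\emph{Case 2 -- some $2$-cycle $Z$ of $W'$ meets $K$.}
By Observation~\ref{obs:meet}, all $2$-cycles of $W'$ meet $K$, and by (F2) they are all new.
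By Lemma~\ref{lem:flip}(2), $Z$ is the only $2$-cycle and contains~$p$.
So $W'$ is connected, and both $C$ and $Z$ meet~$K$.
We show that they meet each other on~$P$.

Since $Z$ is new, it contains a vertex of~$X$.
Follow $Z$ from $p$, and let $y$ be the first such vertex.
From $y$ until its return to $p$, the cycle stays in $X$, which is disjoint from~$K$.
So $Z$ meets $K$ on its part from $p$ to $y$, and this part consists of $2$-edges of~$W$.
By the side rule, it leaves $K$ to the left, that is, to the outside of~$S$.
To reach $y$ it must re-enter~$S$.
It cannot do so at $K$, because $2$-edges enter $K$ only from the right.
So it re-enters at a vertex of $L$, and then it follows $L$ up to~$y$.
The only vertex of $X$ on $L$ is $v$, so $y=v$.
By Lemma~\ref{lem:flip}(2), $Z$ therefore contains all vertices of~$P$.

Finally, consider the $0$-walk from $g$ to $v$ in $W$, and let $y'$ be its first vertex in~$R$.
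Since $g\in K$ is not an interior vertex of $R$, the vertex $y'$ lies on the boundary of~$R$.
We have $y'\neq u$, because $v$ is the first vertex of the walk on~$L$.
Thus $y'$ is on~$P$.
The vertices before $y'$ keep their $0$-edges in $W'$, and $C$ contains $g$, so $C$ contains~$y'$.
Hence $C$ meets $Z$, and $W'$ is crossing.
\end{proof}

Putting the pieces together gives our main result.

\begin{theorem}\label{thm:main}
A toroidal triangulation $G$ has a connected crossing Schnyder wood if and only if at most one vertex of $G$ has a loop.
In particular, every simple toroidal triangulation has one.
If such a wood exists, it can be computed in $\Oh(n^3)$ time.
\end{theorem}
\begin{proof}
If $G$ has a loop, apply Proposition~\ref{prop:loop}.
Otherwise, take a crossing wood from Theorem~\ref{thm:GL} and apply Proposition~\ref{prop:phase1}.
If the result is not yet connected and crossing, rename the colors, pass to the mirror image, apply Proposition~\ref{prop:phase2}, and mirror back.
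Renaming and mirroring preserve the properties of being connected and crossing.

We perform $\Oh(n^2)$ flips in total.
Before each flip, graph traversals find the monochromatic cycles, their strips, and their gates in $\Oh(n)$ time.
The sectors of one color share no faces, so they can all be listed within the same bound.
Hence each flip is chosen and carried out in $\Oh(n)$ time.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We characterized the toroidal triangulations that have a crossing Schnyder wood with three connected colors,
and thereby answered the question of Gon\c{c}alves and L\'ev\^eque.
In particular, the edges of every loopless toroidal triangulation can be partitioned into three connected spanning subgraphs with one cycle each,
such that the three cycles are non-contractible and pairwise non-homotopic.

Our proof does not control how often the three cycles meet.
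For simple triangulations, one can find a crossing wood that has three cycles of different colors
passing through one common vertex and otherwise disjoint~\cite{GL14}, but this wood need not be connected.
Can one have both properties at once, or at least a connected wood whose cycles pairwise meet exactly once?
We do not settle these stronger variants.
It also remains open whether three connected colors can be obtained in linear time, as is possible for two~\cite{CFKP25}.

\end{document}
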